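\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\cS}{\check S}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\begin{titlepage}
\begin{center}
\LARGE Breather quartets and the boundary $S$ matrix\\
of the $N=2$ sine-Gordon model
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.5in}

\begin{abstract}
We find the boundary $S$ matrices of all the breathers of the $N=2$
supersymmetric sine-Gordon model. Each breather is a quartet. Its
reflection is given by an explicit $4\times4$ matrix, which commutes
with two supercharges and obeys the boundary Yang-Baxter, unitarity and
crossing equations. This replaces an earlier $2\times 2$ proposal for
the first breather. The solution has three parameters. Two are fixed
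exactly by the constant in the matrix factorization of the
superpotential. The third is related to the boundary action at weak
coupling, where all the Boson and Fermion amplitudes agree with those
computed from the action. We also obtain the degeneracies of the
boundary bound states.
\end{abstract}
\end{titlepage}

\section{Introduction}\label{sec:intro}

An integrable field theory on the half-line is described on shell by a
bulk $S$ matrix \cite{ZZ} and a boundary $S$ matrix \cite{GZ}. In a
supersymmetric theory each of these usually splits into two factors.
For the boundary matrix,
\begin{equation}
\SSS(\theta)=\SSS_{Bose}(\theta)\otimes\SSS_{SUSY}(\theta)\,,
\label{product}
\end{equation}
where the first factor comes from a model without supersymmetry and the
second acts on the supermultiplets. For the $N=1$ sine-Gordon (SG)
model, the soliton and breather amplitudes and the boundary spectrum
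have all been worked out \cite{MS,BPT,To}.

Less is known for $N=2$. After the initial work of Warner \cite{Wa},
Nepomechie \cite{Ne1} showed that a two-parameter $2\times2$ matrix
commutes with two supercharges, and built from it a boundary $S$ matrix
for the first breather. Baseilhac and Koizumi \cite{BK} proposed soliton
amplitudes of the form (\ref{product}) in which the second factor also
acts on a boundary doublet. On the Lagrangian side, a three-parameter
action was constructed to first order in the bulk mass in \cite{Ne2},
and Mattik \cite{Ma} showed that a one-parameter action conserves a
spin-3 charge to all orders in that mass. However, \cite{Ne1} treats the
breather as a doublet, whereas the breathers are quartets \cite{KU,HT}.
As far as we know, the reflection matrices of these quartets have not
been given, and no boundary amplitude of the model has been checked
against an action. Relating the parameters of the two descriptions was
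left as an open problem in \cite{Ne1}.

We give here the quartet boundary $S$ matrix in closed form, for every
breather. We express two of its three parameters exactly in terms of the
action, and the third to leading order in the coupling. We then show
that the weak-coupling limit reproduces the tree-level reflection of both
Bosons and both Fermions, for all values of the three parameters.

The paper is arranged as follows. Section \ref{sec:model} presents the
model and the $S$ matrices. Section \ref{sec:susy} derives them and
proves their supersymmetry. Section \ref{sec:bound} treats the boundary
bound states and the constraint on the parameters. The comparison with
the action is made in Section \ref{sec:weak}, and Section
\ref{sec:discuss} describes what remains open.

\section{The $N=2$ sine-Gordon model}\label{sec:model}

The model has one chiral superfield, with lowest component
$z=\varphi_1+i\varphi_2$ and superpotential $W=-\frac M2\cos z$. The
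solitons join neighboring vacua $z\in\pi\mathbb Z$ and have mass $M$. On
the half-line $x\le0$, two supercharges are preserved by coupling a
boundary Fermion through holomorphic functions $F$, $G$ such that
$FG=W-W_b$, with $W_b$ a constant \cite{MF,Ma}. We take
\begin{equation}
F=\sqrt M\,e^{\omega/2}\sin\frac{z+\zeta}2\,,\qquad
G=\sqrt M\,e^{-\omega/2}\sin\frac{z-\zeta}2\,,\qquad \zeta=\nu+i\sigma\,,
\label{FG}
\end{equation}
so that $W_b=-\frac M2\cos\zeta$. There are three real parameters,
$\nu$, $\sigma$ and $\omega$. These are the functions that appear in
\cite{Ne2}, and the actions of \cite{Ma} have $\zeta=0$ or $\pi$. The
supercharge obeys
\begin{equation}
Q^2=W\big|_{x=-\infty}-W_b\,,\qquad \{Q,Q^\dagger\}=2H\,.
\label{algebra}
\end{equation}
Hence $H\ge|Q^2|$. In the sectors with $z(-\infty)=0$ and
$z(-\infty)=\pi$, these BPS bounds are
\begin{equation}
E_0=\frac M2(\cosh\sigma-\cos\nu)\,,\qquad
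E_\pi=\frac M2(\cosh\sigma+\cos\nu)\,.
\label{energies}
\end{equation}
By shifting $z$ and exchanging $F$ with $G$, we can arrange that
$0\le\nu\le\frac\pi2$. The ground state is then in the vacuum $z=0$.

We make the customary bootstrap assumptions. The boundary is integrable,
the lowest level in each of the two sectors is nondegenerate, and no
extra CDD factors are present. A nondegenerate state is an eigenstate of
both $Q$ and $Q^\dagger$, so it saturates the BPS bound. In Section
\ref{sec:weak} we verify that the classical ground states do so.

The bulk soliton $S$ matrix is $S_{SG}(\theta;\lambda)\otimes\cS(\theta)$
\cite{KU,FI}. The first factor is that of the ordinary SG model, with
$\lambda=8\pi/\beta_{N=2}^2$. The second acts on two supersymmetry
doublets. With the exchange of the particles included, it is
\begin{equation}
\begin{gathered}
\cS(\theta)=S_0(\theta)\begin{pmatrix}1&0&0&0\\
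0&{\rm sech}\,\frac\theta2&-i\tanh\frac\theta2&0\\
0&-i\tanh\frac\theta2&{\rm sech}\,\frac\theta2&0\\0&0&0&1\end{pmatrix},\\
S_0(\theta)=\exp\left(\frac i2\int_0^\infty\frac{dt}t\,
\frac{\sin\theta t}{\cosh^2\frac{\pi t}2}\right).
\end{gathered}
\label{bulk}
\end{equation}
This matrix is regular and invertible for $|\im\theta|<\pi$.

The $n$th breather, $n<\lambda$, is a bound state of solitons with
rapidities $\theta\pm i\rho$. Its mass is $2M\eps$, where
\begin{equation}
\rho=\frac\pi2-\frac{n\pi}{2\lambda}\,,\qquad \eps=\cos\rho\,.
\end{equation}
Since $\cS(2i\rho)$ is invertible, all four states of the two doublets
survive in the bound state. No smaller multiplet is possible. A breather
has the same vacuum on both sides, so its central charge vanishes, and
the four bulk supercharges then generate a Clifford algebra whose
irreducible representation is four-dimensional. The doublet used in
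\cite{Ne1} has nonzero central charge and belongs to the solitons.

We now state the boundary $S$ matrices. Let $\tau^{x,y,z}$ be the Pauli
matrices, and abbreviate
\begin{equation}
c=\cosh\tfrac\theta2\,,\quad s=\sinh\tfrac\theta2\,,\quad
C=\cosh\theta\,,\quad C_\pm=C\pm\eps\,.
\end{equation}
For the solitons,
\begin{equation}
\SSS_{sol}(\theta)=\SSS^{N=0}_{sol}(\theta;\eta,\vartheta)\otimes
\Y(\theta)\K(\theta)\,,\qquad
\K(\theta)=k_2c-ik_1s\,\tau^z-isc\,\tau^x\,,
\label{soliton}
\end{equation}
where $\SSS^{N=0}_{sol}$ is the SG amplitude of \cite{GZ}. Up to
normalization, $\K$ is the $2\times2$ matrix of \cite{Ne1}. The scalar
factor is
\begin{align}
\ln\Y(\theta)=-\int_0^\infty\frac{dt}t\bigg\{&
\frac{i\sin\theta t}{4\cosh\frac{\pi t}2\cosh^2\frac{\pi t}4}
+\frac2{\sinh\pi t}\nonumber\\
&-\frac{\big[\cosh(\pi-\nu)t+\cos\sigma t\big]
\cos(\theta-\frac{i\pi}2)t}{\sinh\pi t\,\cosh\frac{\pi t}2}\bigg\}\,.
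\label{Y}
\end{align}
The integral converges for $-\nu<\im\theta<\pi$, and $\Y$ is defined
elsewhere by continuation.

For the breathers we use the five anticommuting matrices
\begin{equation}
a_1=\tau^x\otimes1\,,\ \ b_1=\tau^y\otimes1\,,\ \
a_2=\tau^z\otimes\tau^x\,,\ \ b_2=\tau^z\otimes\tau^y\,,\ \
\chi=\tau^z\otimes\tau^z\,,
\label{gamma}
\end{equation}
and the diagonal matrices $J_j=a_jb_j$, $U_j=c+sJ_j$ and
$\bar U_j=c-sJ_j$. The two Bosons have $J_1=-J_2=\pm i$, and the two
Fermions have $J_1=J_2=\pm i$. Our main result is
\begin{equation}
\SSS_n(\theta)=\SSS_n^{N=0}(\theta;\eta,\vartheta)\,
\Y_n(\theta)\,\B_n(\theta)\,,\qquad
\Y_n(\theta)=\frac{\Y(\theta+i\rho)\Y(\theta-i\rho)S_0(2\theta)}{4C}\,,
\label{main}
\end{equation}
with the $4\times4$ matrix
\begin{align}
\B_n(\theta)={}&2k_2^2C_+U_1\bar U_2-2k_1^2C_-\bar U_1U_2-C_+C_-U_1U_2
\nonumber\\
&+2k_1k_2\sinh\theta\,\big(C_-a_2b_1-C_+a_1b_2\big)\nonumber\\
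&+2\sqrt\eps\,\sinh\theta\;\chi\,\big(k_2C_+U_1b_2-k_1C_-b_1U_2\big)\,.
\label{B}
\end{align}
The first line is diagonal. The second mixes the two Bosons with each
other and the two Fermions with each other. The third exchanges Bosons
and Fermions. The first factor in (\ref{main}) is Ghoshal's amplitude
\cite{Gh,BPTT},
\begin{equation}
\SSS_n^{N=0}=\mathsf R_n(\theta)\prod_{\xi=\eta,\,i\vartheta}\
\prod_{l=0}^{n-1}
\frac{\cos\big(\frac\xi\lambda+\frac{(n-2l-1)\pi}{2\lambda}\big)+i\sinh\theta}
{\cos\big(\frac\xi\lambda+\frac{(n-2l-1)\pi}{2\lambda}\big)-i\sinh\theta}\,,
\label{ghoshal}
\end{equation}
where $\mathsf R_n$ does not depend on the boundary parameters. We shall
only need its limit
$\mathsf R_1\to-(1-i\sinh\theta)/(1+i\sinh\theta)$ as $\lambda\to\infty$.

The four constants $k_1,k_2,\eta,\vartheta$ are related to the three
parameters in (\ref{FG}) by
\begin{equation}
k_1+ik_2=i\sin\frac\zeta2\,,\qquad \eta=\lambda\nu+\frac\pi2\,,\qquad
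\frac\vartheta\lambda\to\omega\quad(\lambda\to\infty)\,.
\label{UVIR}
\end{equation}
The first two relations hold at every coupling, with $\zeta$ defined by
the operator identity (\ref{algebra}). Since $W$ and $W_b$ are
holomorphic data, the usual nonrenormalization argument identifies this
$\zeta$ with the one in the action. The model of \cite{Ma} is the limit
$\zeta\to0$. It has $\eta=\frac\pi2$ and the diagonal matrix
$\B_n=-C_+C_-U_1U_2$.

\section{$N=2$ supersymmetry of the $S$ matrices}\label{sec:susy}

Following \cite{KU}, we split the supercharge into real parts,
$Q=\sqrt M(Q_1+iQ_2)$. Consider two solitons, the outer one with rapidity
$\theta_+$ and the one next to the boundary with rapidity $\theta_-$. Set
$c_\pm=\cosh\frac{\theta_\pm}2$ and $s_\pm=\sinh\frac{\theta_\pm}2$. On
the product of the outer and inner doublets, the operators
\begin{equation}
\alpha'=\tau^y\otimes1\,,\ \ \beta'=-\tau^x\otimes1\,,\ \
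\alpha=\tau^z\otimes\tau^x\,,\ \ \beta=\tau^z\otimes\tau^y\,,\ \
\chi=\tau^z\otimes\tau^z
\end{equation}
anticommute and square to one. In terms of them,
\begin{equation}
Q_1=s_+\alpha'+c_-\alpha+k_1\chi\,,\qquad
Q_2=c_+\beta'+s_-\beta+k_2\chi\,.
\label{charges}
\end{equation}
For one soliton the primed terms are absent. For more solitons, $\cosh$
and $\sinh$ are interchanged at each step, because the central charge
alternates in sign. The $\chi$ terms are the boundary terms introduced in
\cite{Ne1}; see also \cite{BPT}. On the ground state
$Q=\sqrt M(k_1+ik_2)$, so (\ref{algebra}) gives
$(k_1+ik_2)^2=-\sin^2\frac\zeta2$. This is the first relation in
(\ref{UVIR}), up to a sign that can be absorbed in $\chi$. It implies
\begin{equation}
\begin{gathered}
2(k_1^2+k_2^2)=\cosh\sigma-\cos\nu\,,\qquad
2(k_2^2-k_1^2)=1-\cos\nu\cosh\sigma\,,\\
4k_1k_2=-\sin\nu\sinh\sigma\,.
\end{gathered}
\label{kk}
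\end{equation}

In this notation the matrices (\ref{bulk}) and (\ref{soliton}) are
\begin{equation}
\begin{gathered}
\cS(2\theta)=\frac{S_0(2\theta)}C(c+s\alpha\alpha')(c+s\beta\beta')\,,\\
\K(\theta)=\beta\,\mathsf n(\theta)\,,\qquad
\mathsf n(\theta)=k_1s\,\alpha+k_2c\,\beta-sc\,\chi\,.
\end{gathered}
\label{clifford}
\end{equation}
Thus $\cS=\cS(2\theta)$ commutes with $\chi$ and acts as a rotation,
\begin{equation}
\cS^{-1}\alpha\cS=\frac{\alpha+\sinh\theta\,\alpha'}C\,,\qquad
\cS^{-1}\alpha'\cS=\frac{\alpha'-\sinh\theta\,\alpha}C\,,
\label{rotation}
\end{equation}
and likewise on $\beta,\beta'$. For $2\theta=\theta_+-\theta_-$ this
rotation interchanges the rapidities in (\ref{charges}), so the bulk
scattering is supersymmetric. Next, $\mathsf n(\theta_-)$ anticommutes
with $Q_1$ and $Q_2$, while $\beta Q_j(\theta_-)=-Q_j(-\theta_-)\beta$.
Therefore $\K(\theta_-)Q_j(\theta_-)=Q_j(-\theta_-)\K(\theta_-)$.

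The product form (\ref{soliton}) is forced. On one doublet, $Q_1$ and
$Q_2$ generate all $2\times2$ matrices for generic $\theta$, and they do
not act on the topological charge. By Schur's lemma, any supersymmetric
soliton amplitude is a $2\times2$ matrix in the topological charge
tensored with $\K$. Now $\K$ is the six-vertex reflection matrix
\cite{GZ,dVGR} for (\ref{bulk}), and so satisfies
\begin{equation}
\cS(\theta-\theta')\K(\theta)\cS(\theta+\theta')\K(\theta')=
\K(\theta')\cS(\theta+\theta')\K(\theta)\cS(\theta-\theta')\,.
\label{BYBE}
\end{equation}
The other factor must then solve the boundary Yang-Baxter equation of the
ordinary SG model, whose general solution is given in \cite{GZ,dVGR}.

We turn to the scalar factor. From (\ref{kk}),
\begin{equation}
\K(\theta)\K(-\theta)=\det\K(\theta)=D(\theta)\,,\qquad
D(\theta)=\tfrac14(C-\cos\nu)(C+\cosh\sigma)\,.
\end{equation}
The crossing equation of \cite{GZ} concerns the two-particle vector with
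components $\K_{\bar a}^{\,b}(\frac{i\pi}2-\theta)$. The three terms of
$\K$ give eigenvectors of $\cS(2\theta)/S_0(2\theta)$, with eigenvalues
$(1-i\sinh\theta)/C$, $(1+i\sinh\theta)/C$ and $1$. These are precisely
the ratios of the values of $c$, $s$ and $sc$ at $\frac{i\pi}2-\theta$
and at $\frac{i\pi}2+\theta$. Unitarity and crossing therefore reduce to
\begin{equation}
\Y(\theta)\Y(-\theta)D(\theta)=1\,,\qquad
\Y(\tfrac{i\pi}2-\theta)=S_0(2\theta)\,\Y(\tfrac{i\pi}2+\theta)\,.
\label{UC}
\end{equation}
The function (\ref{Y}) obeys the first equation by virtue of
\begin{equation}
\ln\frac{\cosh\theta+\cos v}2=
2\int_0^\infty\frac{dt}t\,\frac{1-\cosh vt\,\cos\theta t}{\sinh\pi t}\,,
\end{equation}
applied with $v=\pi-\nu$ and $v=i\sigma$. Only the first term of
(\ref{Y}) contributes to the second equation, and it gives
$S_0(2\theta)$ after rescaling $t$. It follows from (\ref{UC}) that, for
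$\nu>0$, the function $\Y$ has no zero in $|\im\theta|<\pi$ and has a
single pole there, at $\theta=-i\nu$.

We can now derive (\ref{main}). Put $\theta_\pm=\theta\pm i\rho$. The
bootstrap \cite{Gh,fus} reflects the inner soliton, scatters the pair,
and reflects the other soliton. The $N=0$ factors combine into
(\ref{ghoshal}). The remaining factor is
$\Y(\theta_+)\Y(\theta_-)\,\K(\theta_+)\cS(2\theta)\K(\theta_-)$, with no
projection. We claim that
\begin{equation}
\K(\theta_+)\cS(2\theta)\K(\theta_-)=\frac{S_0(2\theta)}{4C}\,\B_n(\theta)\,,
\label{claim}
\end{equation}
where $a_j$, $b_j$ are the $\theta$-independent combinations
\begin{equation}
\begin{aligned}
\sqrt\eps\,a_1&=\cos\tfrac\rho2\,\alpha+i\sin\tfrac\rho2\,\alpha'\,,&
\sqrt\eps\,b_1&=\cos\tfrac\rho2\,\alpha'-i\sin\tfrac\rho2\,\alpha\,,\\
\sqrt\eps\,a_2&=\cos\tfrac\rho2\,\beta'-i\sin\tfrac\rho2\,\beta\,,&
\sqrt\eps\,b_2&=\cos\tfrac\rho2\,\beta+i\sin\tfrac\rho2\,\beta'\,.
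\end{aligned}
\end{equation}
These anticommute and square to one, and they give $J_1=\alpha\alpha'$,
$J_2=\beta'\beta$ and $\chi=-J_1J_2$. A constant change of basis thus
brings them to the form (\ref{gamma}).

To prove (\ref{claim}), define $u_j=ca_j+sb_j$ and $v_j=sa_j-cb_j$. They
anticommute and square to $C$, and the supercharges become
\begin{equation}
Q_j=\sqrt\eps\,u_j+k_j\chi\,.
\label{Qbreather}
\end{equation}
The addition formulas give
\begin{equation}
\begin{aligned}
\sqrt\eps\,C\alpha&=c_-u_1+s_+v_1\,,&
\sqrt\eps\,(\alpha+\sinh\theta\,\alpha')&=c_+u_1-s_-v_1\,,\\
\sqrt\eps\,C\beta&=s_-u_2-c_+v_2\,,&
\sqrt\eps\,(\sinh\theta\,\beta'-\beta)&=s_+u_2+c_-v_2\,.
\end{aligned}
\label{addition}
\end{equation}
By (\ref{clifford}), the left side of (\ref{claim}) is
$(\beta\cS\beta)\,\tilde{\mathsf n}\,\mathsf n(\theta_-)$, where
\begin{equation}
\beta\cS\beta=\frac{S_0(2\theta)}C\,U_1U_2\,,\qquad
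\tilde{\mathsf n}=\beta\cS^{-1}\mathsf n(\theta_+)\cS\beta\,.
\end{equation}
Using (\ref{rotation}), (\ref{addition}), $2c_+c_-=C_+$ and
$2s_+s_-=C_-$, we obtain
\begin{equation}
\sqrt\eps\,C\,\mathsf n(\theta_-)=h-s_-c_-\,g\,,\qquad
\sqrt\eps\,C\,\tilde{\mathsf n}=h+s_+c_+\,g\,,
\end{equation}
with
\begin{equation}
g=\sqrt\eps\,C\chi-k_1u_1-k_2u_2\,,\qquad
h=\tfrac12(k_1C_-v_1-k_2C_+v_2)\,.
\end{equation}
Here $g$ and $h$ anticommute, $g^2=C(\eps C+k_1^2+k_2^2)$, and
$h^2=\frac14C(k_1^2C_-^2+k_2^2C_+^2)$. Since
$s_+c_++s_-c_-=\eps\sinh\theta$,
\begin{equation}
4C\,\tilde{\mathsf n}\,\mathsf n(\theta_-)=2k_2^2C_+-2k_1^2C_--CC_+C_-
+\frac{4\sinh\theta}C\,gh\,.
\label{nn}
\end{equation}
Moreover, $u_jv_j=-CJ_j$ implies
\begin{align}
\frac2C\,gh={}&\sqrt\eps\,\chi(k_1C_-v_1-k_2C_+v_2)
+k_1^2C_-J_1-k_2^2C_+J_2\nonumber\\
&+\frac{k_1k_2}C(C_+u_1v_2-C_-u_2v_1)\,.
\end{align}
Finally, we multiply (\ref{nn}) on the left by $U_1U_2$ and use
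\begin{equation}
U_ju_j=Ca_j\,,\qquad U_jv_j=-Cb_j\,,\qquad
U_j(1-\sinh\theta\,J_j)=C\bar U_j\,.
\end{equation}
The result is $C\,\B_n$, which proves (\ref{claim}).

Each of the three factors in (\ref{claim}) intertwines the supercharges.
Hence
\begin{equation}
\SSS_n(\theta)\,Q_j(\theta)=Q_j(-\theta)\,\SSS_n(\theta)\,,\qquad j=1,2\,,
\end{equation}
with $Q_j$ given by (\ref{Qbreather}). The boundary Yang-Baxter equation
for a breather and any other particle follows by applying (\ref{BYBE})
and the bulk Yang-Baxter equation to the constituents. Unitarity and
crossing are inherited in the same way from (\ref{UC}), as usual for fused
amplitudes \cite{Gh,fus}. In the basis (\ref{gamma}), where the
supercharges are Hermitian, (\ref{B}) and (\ref{Y}) give
$\SSS_n(\theta)^\dagger=\SSS_n(-\theta)$ for real $\theta$. Thus $\SSS_n$
is a unitary matrix.

\section{Boundary bound states}\label{sec:bound}

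We recall the boundary spectrum of the ordinary SG model \cite{MD,BPTT}.
Let
\begin{equation}
\nu_l=\frac\eta\lambda-\frac{(2l+1)\pi}{2\lambda}\,,\qquad
w_l=\pi-\nu_0-\frac{l\pi}\lambda\,,\qquad l=0,1,\ldots
\end{equation}
A level $|n_1,\ldots,n_r\rangle$ exists when the angles $y_1=\nu_{n_1}$,
$y_2=w_{n_2}$, $y_3=\nu_{n_3},\ldots$ obey
$\frac\pi2\ge y_1>\cdots>y_r\ge0$. It lies $M\sum_j\cos y_j$ above the
ground state. It is created by binding solitons successively at
$\theta=iy_1,\ldots,iy_r$, each at a simple pole with residue of rank one.
We take over this identification of the bound-state poles, and we assume
generic parameters.

Since $\Y\K$ has no pole in the physical strip, the lightest level in the
vacuum $z=\pi$ is $|0\rangle$, with excitation energy $M\cos\nu_0$. By
(\ref{energies}), this must equal $E_\pi-E_0=M\cos\nu$. Therefore
\begin{equation}
\nu_0=\nu\,,
\label{constraint}
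\end{equation}
which is the second relation in (\ref{UVIR}). The matrix $\K(i\nu)$ has
rank one, so the level $|0\rangle$ is indeed nondegenerate. A rank
condition was also used in \cite{Ne1}, but there it was imposed at a
breather pole and gave a different relation.

There are two further checks of (\ref{constraint}), both valid at finite
coupling. First, when $\rho>\nu$, the factor $\Y(\theta-i\rho)$ in
(\ref{main}) has a pole in the physical strip at $\theta=i(\rho-\nu)$,
which has no counterpart in the spectrum above. The factor of
(\ref{ghoshal}) with $\xi=\eta$ and $l=0$ vanishes at
$\theta=i(\rho-\nu_0)$. Hence (\ref{constraint}) removes this pole for all
$n$ at once. Second, exchanging the two vacua sends $\nu$ to $\pi-\nu$.
The $N=0$ amplitudes on $|0\rangle$ are obtained by
$\eta\to\pi(\lambda+1)-\eta$ \cite{BPTT}. A relation
$\eta=\lambda\nu+{\rm const}$ is compatible with both maps only if the
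constant is $\frac\pi2$.

We next count the states, using the method developed for $N=1$ in
\cite{BPT,To}. The amplitude for a soliton to reflect from
$|n_1,\ldots,n_r\rangle$ is the $N=0$ amplitude of \cite{BPTT} tensored
with
\begin{equation}
\cS(\theta+iy_r)\cdots\cS(\theta+iy_1)\,\Y(\theta)\K(\theta)\,
\cS(\theta-iy_1)\cdots\cS(\theta-iy_r)\,.
\label{excited}
\end{equation}
Each $\cS$ acts on the moving doublet and the corresponding bound doublet.
If $n_1=0$, the first bound doublet is replaced by its quotient by the
kernel of $\K(i\nu)$. Equation (\ref{BYBE}) with $\theta'=i\nu$ shows that
(\ref{excited}) is well defined on this quotient.

For $0<\im\theta<\frac\pi2$, every factor in (\ref{excited}) is regular,
and is invertible except for $\K$ at $\theta=i\nu$. Since
$y_{r+1}<y_1\le\nu$, each binding after the first doubles the number of
states. The first binding gives two states if $n_1>0$, and one if
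$n_1=0$. Counting the ground state once, we conclude that
\begin{equation}
\dim|n_1,\ldots,n_r\rangle=
\begin{cases}2^{\,r}\,,&n_1>0\,,\\ 2^{\,r-1}\,,&n_1=0\,.\end{cases}
\label{degeneracy}
\end{equation}

The breather amplitudes on the ground state give the same count. The
level $|l,n-l\rangle$ appears as the pole of (\ref{ghoshal}) at which
$\theta_+=i\nu_l$ and $\theta_-=-iw_{n-l}$. By (\ref{claim}), the matrix
$\B_n$ there has rank four if $l>0$ and rank two if $l=0$, in agreement
with (\ref{degeneracy}).

\section{Comparison with the action}\label{sec:weak}

Let $\kappa^2=4\pi/\lambda$, and let $m=\kappa^2M/4$ be the classical
particle mass. The fields are $z$, two complex bulk Fermions
$\psi,\tilde\psi$, and a complex boundary Fermion $d$. The Fermions have
canonical anticommutators, and
$[z(x),\dot{\bar z}(x')]=i\kappa^2\delta(x-x')$. The action of
\cite{MF,Ma} is specified by its supercharge,
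\begin{equation}
Q=\int_{-\infty}^0dx\left[\frac{\sqrt2}\kappa
(\psi\dot z+\tilde\psi\,\partial_xz)
-\frac\kappa{\sqrt2}\,\bar{\tilde\psi}\,W'\right]
+\big(Fd+G\bar d\big)\Big|_{x=0}\,,
\label{Qfield}
\end{equation}
together with $H=\frac12\{Q,Q^\dagger\}$. In this section a prime denotes
$d/dz$. The Bosonic part of $H$ is
\begin{equation}
\frac1{\kappa^2}\int_{-\infty}^0dx\,\Big[|\dot z|^2+|\partial_xz|^2
+m^2(\sin^2\varphi_1+\sinh^2\varphi_2)\Big]
+\frac12\big(|F|^2+|G|^2\big)\Big|_{x=0}\,.
\label{Hbos}
\end{equation}

The static solutions that tend to $z=0$ obey
$\partial_x\varphi_1=m\sin\varphi_1$ and
$\partial_x\varphi_2=m\sinh\varphi_2$. Their energy is
\begin{equation}
\frac M2\Big[(\cosh\omega+\cosh\sigma)\cosh(\varphi_2-\hat\varphi_2)
-(\cosh\omega+\cos\nu)\cos(\varphi_1-\hat\varphi_1)\Big]_{x=0}\,,
\label{static}
\end{equation}
where the constants $\hat\varphi_j$ satisfy
\begin{equation}
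\cos\hat\varphi_1=\frac{1+\cosh\omega\cos\nu}{\cosh\omega+\cos\nu}\,,\qquad
\cosh\hat\varphi_2=\frac{1+\cosh\omega\cosh\sigma}{\cosh\omega+\cosh\sigma}\,.
\end{equation}
The minimum, at $\varphi_j(0)=\hat\varphi_j$, is exactly $E_0$. This holds
for all $|\nu|<\pi$, so for $\nu>0$ a shift of $z$ gives a solution of
energy $E_\pi$ in the other vacuum.

We shall need the first-order equations that express this saturation.
Define a phase $\delta$ by $E_0e^{i\delta}=W_b-W(0)$, that is,
\begin{equation}
(\cosh\sigma-\cos\nu)\,e^{i\delta}
=1-\cos\nu\cosh\sigma+i\sin\nu\sinh\sigma\,.
\label{delta}
\end{equation}
For static fields, (\ref{Hbos}) can be rewritten as
\begin{equation}
E_0+\frac1{\kappa^2}\int_{-\infty}^0 dx\,
\big|\partial_xz-me^{i\delta}\sin\bar z\big|^2
+\frac12\big|F+e^{i\delta}\bar G\big|^2_{x=0}\,.
\end{equation}
Hence the ground state obeys
\begin{equation}
\partial_xz=me^{i\delta}\sin\bar z\,,\qquad
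F=-e^{i\delta}\bar G\quad\hbox{at }x=0\,.
\label{BPS}
\end{equation}

The Bosonic fluctuation $\phi=\phi_1+i\phi_2$ separates into an SG and a
sinh-Gordon problem, each of a known type \cite{lin}. The first has the
solutions $\phi_1=(\partial_x+m\cos\varphi_1)f$, where $f$ is a free wave
of mass $m$. By (\ref{static}), the boundary condition is
\begin{equation}
(\partial_x-m\cos\hat\varphi_1)\phi_1+m(\cosh\omega+\cos\nu)\phi_1=0\,.
\end{equation}
Let $p=\sinh\theta$. The first term equals $-m^2C^2f$, so a wave
$f\propto e^{impx}$ contributes $m^2(\cosh\omega+ip)(\cos\nu+ip)f$ to the
left side. Far from the boundary this wave has $\phi_1=m(1+ip)f$. The
problem for $\phi_2$ is the same with $\cos\nu$ replaced by $\cosh\sigma$.
The reflection amplitudes are therefore
\begin{equation}
r_1=r(\cos\nu)\,,\quad r_2=r(\cosh\sigma)\,,\quad
r(X)=-\frac{1-ip}{1+ip}\cdot\frac{\cosh\omega+ip}{\cosh\omega-ip}
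\cdot\frac{X+ip}{X-ip}\,.
\label{tree}
\end{equation}

The Fermion equations that follow from (\ref{Qfield}) are
\begin{equation}
\partial_t\tilde\psi=\partial_x\psi-m\cos z\,\bar\psi\,,\qquad
\partial_t\psi=\partial_x\tilde\psi+m\cos z\,\bar{\tilde\psi}\,,
\label{dirac}
\end{equation}
and, at $x=0$,
\begin{equation}
\tilde\psi=-\frac\kappa{\sqrt2}(F'd+G'\bar d)\,,\qquad
\dot d=\frac\kappa{\sqrt2}(\bar F'\psi+G'\bar\psi)\,.
\end{equation}
We eliminate $\tilde\psi$ and $d$ in the static background, using
$W''=2F'G'-\frac12FG$. This gives
\begin{equation}
\begin{gathered}
(\partial_t^2-\partial_x^2+m^2|\cos z|^2)\psi
+m(\partial_x\cos z)\bar\psi=0\,,\\
\partial_x\psi+\frac{\kappa^2}2(|F'|^2+|G'|^2)\psi
+\frac{\kappa^2}4FG\,\bar\psi=0\quad\hbox{at }x=0\,.
\end{gathered}
\end{equation}
The linearized Boson equations have the same form, with the last terms
replaced by $-m^2|\sin z|^2\bar\phi$ and
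$-\frac{\kappa^2}8(|F|^2+|G|^2)\bar\phi$ respectively. By (\ref{BPS}), the
substitution $\psi=e^{i\delta/2}\phi$ maps one system onto the other. The
pair $(\re\psi,\im\psi)$ thus reflects with the matrix
\begin{equation}
\mathcal R=\frac{r_1+r_2}2
+\frac{r_1-r_2}2(\cos\delta\,\tau^z+\sin\delta\,\tau^x)\,.
\end{equation}

Far from the boundary, the Lorentz-covariant solutions of (\ref{dirac})
are $(\psi-\tilde\psi,\psi+\tilde\psi)\propto
(e^{\theta/2},\mp ie^{-\theta/2})$ for the real and imaginary parts
respectively. Up to constant phases, the pair $(\re\psi,\im\psi)$ is
therefore $\mathcal U(\theta)=c+is\tau^z$ times the one-particle
amplitudes. The Fermion boundary $S$ matrix is
$\mathcal U(-\theta)^{-1}\mathcal R\,\mathcal U(\theta)
=\mathcal U(\theta)\mathcal R\,\mathcal U(\theta)/C$. Define
\begin{equation}
\Delta_\pm=(\cosh\sigma\pm ip)(-\cos\nu\pm ip)\,,
\end{equation}
so that $r_2/r_1=\Delta_+/\Delta_-$. Using (\ref{delta}), the Fermion
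matrix becomes
\begin{equation}
\frac{r_1}{\Delta_-}\Big[-C(\cos\nu\cosh\sigma+ip\,\tau^z)
-ip\sin\nu\sinh\sigma\,\tau^x\Big]\,.
\label{treefermion}
\end{equation}

We now take $\lambda\to\infty$ in (\ref{main}) with $n=1$, so that
$\rho\to\frac\pi2$ and $\eps\to0$. By (\ref{UVIR}), the factor
(\ref{ghoshal}) tends to $r_1$. The two equations (\ref{UC}) give
\begin{equation}
\Y_1(\theta)=\frac{S_0(2\theta)\,\Y(i\rho+\theta)}
{4C\,D(\theta-i\rho)\,\Y(i\rho-\theta)}\ \to\ \frac1{C\Delta_-}\,.
\end{equation}
The last line of (\ref{B}) vanishes in the limit. For the rest we use
(\ref{kk}) and $a_2b_1=a_1b_2J_1J_2$, and find
\begin{equation}
\frac{\B_1}C\to
\begin{cases}
\Delta_\pm\,,&J_1=-J_2=\pm i\,,\\[2pt]
-C(\cos\nu\cosh\sigma+pJ_1)+p\sin\nu\sinh\sigma\,a_1b_2\,,&J_1=J_2\,.
\end{cases}
\end{equation}
The first line gives the Boson amplitudes $r_2$ and $r_1$. On the Fermions
$J_1=i\tau^z$, and $a_1b_2=-i\tau^x$ after a constant rephasing of the
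states, so the second line gives (\ref{treefermion}). The full $4\times4$
matrix therefore agrees with the action, including its overall phase. This
agreement also fixes the last relation in (\ref{UVIR}), up to the sign of
$\vartheta$, on which (\ref{ghoshal}) does not depend.

\section{Discussion}\label{sec:discuss}

We have obtained the boundary $S$ matrices (\ref{main}), (\ref{B}) for all
breathers of the $N=2$ SG model, together with the degeneracies
(\ref{degeneracy}) of the boundary levels. The two parameters of the
supersymmetric factor have a simple meaning: they encode the complex
constant $W_b$ of the matrix factorization. The same constant fixes $\eta$
through the energies of the two BPS states. Only $\vartheta$ depends on
$\omega$, the relative normalization of $F$ and $G$.

Some questions remain open. We have related $\vartheta$ to $\omega$ only
at leading order. The simplest possibility is that $\vartheta=\lambda\omega$
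holds exactly, but we have no derivation of this. We have also assumed,
and not proved, that the quantum theory defined by (\ref{FG}) is
integrable. The agreement found in Section \ref{sec:weak} supports this
assumption for general $\zeta$. Finally, we have not redone the
Coleman-Thun analysis of the remaining poles on the excited boundaries.
Equation (\ref{excited}) supplies the soliton amplitudes needed for that
analysis.

\end{document}
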